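\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\br}{\mathbf{b}}
\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof That Braid Index Bounds Ropelength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diao proved that the absolute braid index $\B(\K)$ of an un-oriented link
$\K$ is less than its minimum step number $L_c(\K)$ on the cubic lattice,
and hence less than $14$ times its ropelength. We give a short and direct
proof. When the horizontal planes are suitably wrapped onto concentric
spheres, each horizontal step of a lattice link gets a hemisphere to itself.
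Redrawing every such step so that it runs eastward produces a closed braid.
Counting its strands gives the stronger inequality $3\B(\K)\le L_c(\K)$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The ropelength $L(\K)$ of an un-oriented link $\K$ is the infimum of the
lengths of its realizations that have an embedded normal tube of radius one.
Lower bounds for it are usually sought in terms of classical invariants. For
instance, $L(\K)$ is at least a constant multiple of $Cr(\K)^{3/4}$, where
$Cr(\K)$ is the crossing number \cite{BS}, and at least a constant multiple
of the bridge number \cite{DET}. Diao \cite{Diao2020} added the braid index
$\br$ to this list. As $\br$ depends on how the components are oriented, he
considered its maximum over all orientations of $\K$, the {\em absolute braid
index} $\B(\K)$. His theorem is that
\begin{equation}\label{main}
\B(\K)<L_c(\K)<14L(\K),
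\end{equation}
where $L_c(\K)$ is the least number of unit steps in a realization of $\K$ on
the cubic lattice. The second inequality is an earlier lattice approximation
result of Diao, Ernst and Janse van Rensburg \cite{DEJ}. It does not involve
braids, and we quote it just as \cite{Diao2020} does. The first inequality is
proved in \cite{Diao2020} by rearranging the strands over each lattice point
through an induction with two cases, estimating the number of Seifert circles
in the resulting diagram, and applying Yamada's theorem \cite{Ya} to conclude
that a braid with few strands exists.

In this paper we prove \eqref{main} by writing down the braid. The argument
uses no link diagrams, Seifert circles or induction, and does not need
Yamada's theorem. It also improves the first inequality by a factor of three.
From \cite{Diao2020} we keep the ideas of counting only horizontal steps and
of moving strands at different heights independently. Rerouting arcs so that
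they all turn the same way about an axis goes back to Alexander \cite{Al}, and
comparing the two senses of rotation is the idea behind the inequality between
braid index and arc index in Cromwell's work \cite{Cr}. A closed curve through
all vertices of a plane graph, crossing no edge, is the standard device for
two-page book embeddings \cite{BK}. Our contribution is to observe that one
such curve, used at all heights at once, lets every step of a lattice link be
rerouted with less than one turn.

\section{Lattice links and their spherical positions}\label{s2}

All links and arcs are piecewise smooth. We use geographic terms on the
spheres centered at the origin of $\R^3$. The poles lie on the $z$-axis, the
equators lie in the plane $z=0$, and a {\em hemisphere} is the open northern
or southern half of such a sphere.

\begin{definition}\label{position}
A link is in {\em spherical position with $n$ arcs} if its components are made
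of simple arcs $\gamma_1,\dots,\gamma_n$ alternating with straight segments,
where (i) each segment lies on an open ray from the origin in the plane
$z=0$; (ii) each $\gamma_j$ has its interior in a hemisphere $H_j$ and its two
distinct end points on the equator bounding $H_j$; (iii) the hemispheres
$H_1,\dots,H_n$ have distinct radii.
\end{definition}

In this position {\em each $\gamma_j$ may be replaced by any simple arc with
the same end points and with interior in $H_j$, without changing the oriented
link type.} Indeed, the two arcs are related by an isotopy of the disk
$\overline{H_j}$ that fixes its boundary. Taper this isotopy off across a thin
half-shell around $H_j$. The resulting ambient isotopy fixes the plane $z=0$
and the other hemispheres $H_k$, so it fixes the rest of the link.

A step of a lattice link is {\em horizontal} if it is parallel to the $x$-axis
or to the $y$-axis.

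\begin{lemma}\label{Lemma1}
A lattice link $K_c$ with $n$ horizontal steps is ambient isotopic to a link
in spherical position with $n$ arcs.
\end{lemma}

\begin{proof}
Along each component, horizontal steps alternate with vertical segments, which
may have length zero. Raise the $j$-th horizontal step by $j/(2n)$, letting the
vertical segments stretch or shrink to follow. No point moves by more than
$1/2$, and disjoint pieces of $K_c$ are at distance at least $1$, so this is an
isotopy. The horizontal steps now have distinct heights.

Next, take the diagonal strips $2k\le x+y\le 2k+1$, $k\in\mathbb{Z}$, that
meet a large disk containing the projection of $K_c$ to the $xy$-plane. Cut
them off outside this disk, and join them at one end to form a comb
(Figure~\ref{comb}, left). The boundary of the comb, with corners rounded, is
a simple closed curve $C$ that agrees inside the disk with the union of the
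lines $x+y\in\mathbb{Z}$. Along a horizontal step, $x+y$ moves monotonically
from one integer to an adjacent one. Hence the projection of each horizontal
step meets $C$ exactly in its two end points.

By the Schoenflies theorem in the plane and stereographic projection, there is
a smooth embedding $h$ of $\R^2$ in the unit sphere that takes $C$ onto the
equator. Define a smooth embedding $\Phi:\R^3\to\R^3$ by
\[
\Phi(x,y,z)=e^{z}\,h(x,y).
\]
Composing $h$ with the reflection in the equator if necessary, we may assume
that $\Phi$ preserves orientation. Then $\Phi$ preserves link types, since
every orientation preserving smooth embedding of $\R^3$ in itself is isotopic
to the identity through embeddings \cite[Chapter 8]{Hi}. It takes the vertical
segments, which lie over $C$, to radial segments in the plane $z=0$. It takes
a horizontal step of height $c$ to an arc on the sphere of radius $e^c$ that
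meets the equator exactly in its end points. These radii are distinct, so the
image of the link is in spherical position with $n$ arcs.
\end{proof}

\begin{figure}[htb!]
\begin{tikzpicture}[scale=0.55]
\draw[thick,fill=gray!20,rounded corners=3pt,cm={0.5,0.5,0.5,-0.5,(0,0)}]
 (0,5)--(0,-4)--(1,-4)--(1,4)--(2,4)--(2,-4)--(3,-4)--(3,4)--(4,4)--(4,-4)
 --(5,-4)--(5,4)--(6,4)--(6,-4)--(7,-4)--(7,5)--cycle;
\draw (0,0) grid (3,3);
\foreach \i in {0,...,3}{\foreach \j in {0,...,3}{\fill (\i,\j) circle (0.09);}}
\node at (4.9,-1) {$C$};
\begin{scope}[shift={(12,1.5)}]
\draw (0,0) circle (3.4);
\fill (0,0) circle (0.08) node[below] {\small pole};
\fill (-20:3.4) circle (0.1) node[right] {$p_j$};
\fill (100:3.4) circle (0.1) node[above] {$q_j$};
\draw[thick,->] plot[domain=0:0.5,samples=30,variable=\t]
 ({-20+120*\t}:{3.4-1.2*sin(180*\t)});
\draw[thick] plot[domain=0.5:1,samples=30,variable=\t]
 ({-20+120*\t}:{3.4-1.2*sin(180*\t)});
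\draw[thick,dashed,->] plot[domain=0:0.5,samples=30,variable=\t]
 ({-20-240*\t}:{3.4-1.2*sin(180*\t)});
\draw[thick,dashed] plot[domain=0.5:1,samples=30,variable=\t]
 ({-20-240*\t}:{3.4-1.2*sin(180*\t)});
\end{scope}
\end{tikzpicture}
\caption{Left: The boundary $C$ of the comb meets the grid exactly in its
vertices. Right: A northern hemisphere $H_j$ seen from above, with the
eastward (solid) and westward (dashed) replacements for $\gamma_j$.}
\label{comb}
\end{figure}

\section{Braiding the link and bounding its ropelength}\label{s3}

Let $K_c$ be a lattice realization of $\K$ with $L_c(\K)$ steps, and orient its
components in any way. After a rotation we may assume that at least a third of
its steps are vertical, so that it has $n\le\frac23L_c(\K)$ horizontal steps.
Put it in spherical position with $n$ arcs by Lemma~\ref{Lemma1}.

Suppose that $\gamma_j$ runs from $p_j$ to $q_j$, and let
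$\theta_j\in(0,2\pi)$ be the angle from $p_j$ eastward to $q_j$ along the
equator. Replace $\gamma_j$ by an arc in $H_j$ that avoids the pole and whose
longitude increases strictly, by $\theta_j$ in all (Figure~\ref{comb}, right).
For example, at time $t\in[0,1]$ let it be $t\theta_j$ east of $p_j$, at
latitude $\pm t(1-t)$. The link now misses the $z$-axis. Its longitude
increases strictly on the arcs and is constant on the radial segments between
them. Tilting these segments slightly turns it into a closed braid about the
$z$-axis. The number of strands is the total number of turns, so
\[
\br(K_c)\le\frac1{2\pi}\sum_{j=1}^n\theta_j.
\]
This is less than $n$, which already gives $\B(\K)<L_c(\K)$.

We could equally well send every arc westward, through the angle
$2\pi-\theta_j$. This gives a closed braid about the oppositely directed axis,
so $\br(K_c)\le\frac1{2\pi}\sum_j(2\pi-\theta_j)$. Adding the two bounds, we
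find that
\[
2\,\br(K_c)\le n\le\tfrac23L_c(\K)
\]
for every orientation of $K_c$. Finally, every link satisfies
$L_c(\K)<14L(\K)$ by \cite[Lemma 1 and its proof]{DEJ}. This establishes the
following theorem, which contains \eqref{main}.

\begin{theorem}\label{T1}
Every un-oriented link $\K$ satisfies
\[
\B(\K)<3\B(\K)\le L_c(\K)<14L(\K).
\]
In particular, $L(\K)>\frac3{14}\B(\K)$.
\end{theorem}

\begin{example}
The $(2,2m)$ torus link has absolute braid index $m+1$ \cite{Diao2020}. It
therefore needs at least $3(m+1)$ steps on the cubic lattice, and its
ropelength exceeds $3(m+1)/14$.
\end{example}

\section{Further remarks}\label{s4}

Spherical position also controls the {\em arc index} $\alpha(\K)$. This is the
least $n$ for which $\K$ can be placed in $n$ half-planes with a common
boundary line, with a single simple arc in each \cite{Cr}. Instead of sending
$\gamma_j$ east or west, replace it by the two quarter meridians that join
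$p_j$ and $q_j$ to the pole of $H_j$. The $n$ poles cut the link into $n$ arcs.
Each consists of a radial segment and two quarter meridians at the same
longitude, so it lies in a half-plane bounded by the $z$-axis. Small rotations
of these arcs about the axis put them in distinct half-planes. Thus
$\alpha(\K)\le n\le\frac23L_c(\K)$.

A non-split alternating link satisfies $\alpha(\K)\ge Cr(\K)+2$, by the bound
of Morton and Beltrami \cite{MB} together with Thistlethwaite's results on the
Kauffman polynomial \cite{Th}. We obtain the following.

\begin{theorem}\label{T2}
Every link $\K$ satisfies $\alpha(\K)\le\frac23L_c(\K)<\frac{28}{3}L(\K)$. If
$\K$ is non-split and alternating, then
$L(\K)>\frac3{28}\bigl(Cr(\K)+2\bigr)$.
\end{theorem}

For alternating knots, Diao \cite{Diao2022} proved a lower bound linear in
$Cr(\K)$, with a smaller constant, by applying \eqref{main} to reverse parallel
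links. He remarked there that his method leaves open the case of several
components, which Theorem~\ref{T2} includes. We do not know the best constants
in Theorems~\ref{T1} and~\ref{T2}. It would be interesting to put a thick link
in spherical position without passing through the lattice, since this might
avoid much of the factor $14$.

\end{document}
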